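\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{General projections, half grids, and quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set in complex projective $3$-space is $(a,b)$-geproci if its projection from a general point is the complete intersection of two plane curves of degrees $a\le b$.
We prove a structure theorem for such sets: if $b\ge 2a-1$ and the set is not coplanar, then it consists of $b$ points on each of $a$ skew lines.
Known examples show that this fails for $b=2a-2$.
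We also show that every non-coplanar geproci set on a smooth quadric is a grid, which answers a question of Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond.
One step uses projection from a point of the set, which Lin and Swanepoel used for ordinary planes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Z$ be a finite set of points in $\CC\PP^3$, and let $a\le b$.
We call $Z$ \emph{$(a,b)$-geproci} if its projection to a plane from a general point consists of the $ab$ distinct intersection points of a curve of degree $a$ and a curve of degree $b$.
A complete intersection in a plane obviously has this property, and in 2011 Polizzi asked whether there are non-coplanar examples (see \cite{CM,Book} for the history).
Panov observed that grids are examples.
Here an \emph{$(a,b)$-grid} is the set of $ab$ points in which $a$ pairwise skew lines meet $b$ pairwise skew lines, when each line of the first family meets each line of the second.

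Grids are not the only ones.
The root systems $D_4$ and $F_4$ give geproci sets of types $(3,4)$ and $(4,6)$ \cite{CM}.
These are \emph{half grids}: geproci sets that consist either of $b$ points on each of $a$ skew lines, or of $a$ points on each of $b$ skew lines.
(We count grids as half grids.)
Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond \cite{Book} constructed infinitely many more, and showed that for $a\le3$ the only non-coplanar geproci sets are the grids and $D_4$.
In \cite{Skew} they described half grids as unions of orbits of a groupoid attached to the lines.

Much less is understood about the remaining sets.
Three non-coplanar geproci sets that are not half grids are known: the Penrose configuration, of type $(5,8)$, the root system $H_4$, of type $(6,10)$, and a set of type $(10,12)$ \cite{Book,WZ}.
The recent survey \cite[Problem~8.2]{Survey} asks whether there are others.
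Our first result shows that there are none with $b\ge2a-1$.
It is proved in Section~\ref{sec:half}.

\begin{theorem}[Full structure theorem]\label{thm:half}
Let $Z\subset\CC\PP^3$ be a non-coplanar $(a,b)$-geproci set with $b\ge 2a-1$.
Then $Z$ consists of $b$ points on each of $a$ pairwise skew lines.
\end{theorem}

The hypothesis cannot be weakened to $b\ge 2a-2$.
The configurations $D_4$, $F_4$, Penrose and $H_4$ have $b=2a-2$ with $a=3,4,5,6$ respectively, and none of them has $b$ collinear points.
Together with \cite{Skew}, Theorem~\ref{thm:half} describes all geproci sets with $b\ge2a-1$.
It does not classify the sets with $a\le b\le 2a-2$, and in that range Problem~8.2 of \cite{Survey} stays open.

\begin{corollary}\label{cor:half}
Let $Z\subset\CC\PP^3$ be a non-coplanar $(a,b)$-geproci set.
\begin{enumerate}
\item If $Z$ is not a half grid, then $b\le 2a-2$.
\item If $Z$ consists of $a$ points on each of $b$ skew lines and is not a grid, then $b\le2a-2$.
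\end{enumerate}
\end{corollary}

Part~(i) is immediate.
For~(ii), if $b\ge2a-1$, then each of the $b$ lines has to meet each of the $a$ lines given by Theorem~\ref{thm:half} in a point of $Z$, so $Z$ is a grid.

Our second result concerns quadrics.
An $(a,b)$-grid with $a\ge3$ lies on a smooth quadric, and its two families of lines belong to the two rulings.
It is asked in \cite{Book} whether, conversely, a geproci set on a smooth quadric must be a grid.
The question is listed as open in \cite[Problem~8.4]{Survey}.
In Section~\ref{sec:quadrics} we answer it for all $a$ and $b$.

\begin{theorem}\label{thm:quadric}
Every non-coplanar $(a,b)$-geproci set on an irreducible quadric in $\CC\PP^3$ is an $(a,b)$-grid.
\end{theorem}

\subsection*{A note on our methods}

Lin and Swanepoel \cite{LS} determined the structure of sets with few ordinary planes as follows.
They project the set from its own points, apply a planar theorem to each image, and use B\'ezout's theorem on the cones from different centres to recover a curve in space.
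Since their centres are not generic, they also have to control the special centres of projection.

We borrow the idea of projecting from a point of the set for one step, and otherwise work mainly with general projections and the Cayley--Bacharach theorem.
Comparing two centres gives a space curve through $Z$ (Section~\ref{ssec:intermediate}).
Following the Cayley--Bacharach relation as the centre becomes special shows that it has poles only along planes with many points of $Z$ (Section~\ref{sec:weights}).
Projecting from a point of $Z$ then turns these planes into a lower bound on collinearities (Section~\ref{sec:quadrics}).

One further idea is borrowed.
Differentiating a family of curves in order to lift them is the focal method that Chiantini and Ciliberto \cite{CC} applied to Laudal's generalised trisecant lemma.
The equation of degree $2a-2$ that it produces here is Cayley's classical condition on a line complex; see \cite[Chapter~4]{GKZ}.

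\subsection*{Notation}

Throughout, $Z$ is a non-coplanar $(a,b)$-geproci set, so $2\le a\le b$.
We put
\[ s=a+b-3\ge1, \]
and choose the plane at infinity so that $Z\subset\CC^3$.
The projection $\pi_p$ from $p\in\CC^3$ sends a point $y$ to the point of $\CC\PP^2$ represented by the vector $y-p$.
The dot product $x\cdot y=\sum x_iy_i$ is bilinear, and $\nabla$ is the gradient with respect to $p$ unless another variable is indicated.
A rational function $f$ is \emph{homogeneous of degree $d$ about $z$} if $f(z+x)$ is homogeneous of degree $d$ in $x$.
By Euler's identity, this is equivalent to $(p-z)\cdot\nabla f=df$.

\section{Tools from classical algebraic geometry}\label{sec:tools}

\subsection{B\'ezout's theorem}

We need the following standard forms of B\'ezout's theorem; see \cite[Lecture~18]{H} and \cite[Section~2.1]{LS}.

\begin{theorem}\label{thm:bezout}
Let $\Gamma$ be an irreducible projective curve of degree $e$.
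\begin{enumerate}
\item A non-zero section of $\mathcal O(d)$ on $\Gamma$, such as a form of degree $d$ not vanishing on $\Gamma$, has exactly $de$ zeros on the normalisation of $\Gamma$, counted with multiplicity.
\item A curve of degree $d$ that does not contain $\Gamma$ meets it in at most $de$ points.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:components}
Let $p$ be general, and let $\pi_p(Z)$ be cut out by forms $F$ and $G$ of degrees $a$ and $b$.
\begin{enumerate}
\item The curve $F=0$ is reduced, and smooth at each point of $\pi_p(Z)$.
An irreducible component of degree $e$ contains exactly $eb$ of these points.
\item No line contains more than $b$ points of $Z$, and each point of $Z$ is on at most one line containing more than $a$ points of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two curves meet in $ab$ distinct points, hence transversally, and~(i) follows.
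The image of a line with more than $a$ points of $Z$ is a component of $F=0$.
So~(ii) follows from~(i), since distinct lines spanned by $Z$ have distinct images.
\end{proof}

\subsection{The Cayley--Bacharach theorem}

A \emph{relation of degree $i$} on a finite family of vectors $(v_z)$ is a family of scalars $(c_z)$ such that $\sum_z c_z\,g(v_z)=0$ for every form $g$ of degree $i$.
The following is a special case of \cite[Theorem~CB7]{EGH}.

\begin{theorem}[Cayley--Bacharach]\label{thm:CB}
Let the vectors $v_z$ represent the $de$ distinct intersection points of plane curves of degrees $d$ and $e$, where $d+e\ge3$.
\begin{enumerate}
\item Up to a scalar factor there is a unique non-zero relation $(c_z)$ of degree $d+e-3$, and all of its entries are non-zero.
\item If $d,e\ge2$, then the relations of degree $d+e-4$ are exactly the families $(c_z\,L\cdot v_z)$, where $L$ is a vector.
\end{enumerate}
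\end{theorem}

Being a complete intersection is a constructible condition, so the theorem also applies to the vectors $z-p$, $z\in Z$, over the field $K=\CC(p_1,p_2,p_3)$.
Likewise, the forms $F$ and $G$ in Lemma~\ref{lem:components} can be chosen with coefficients in $K$.

\subsection{Projections and cones}

A \emph{polynomial relation of degree $i$} on a finite set $Y\subset\CC^3$ is a family of complex numbers $(\varepsilon_y)$ such that $\sum_y\varepsilon_yf(y)=0$ for every polynomial $f$ of degree at most $i$.
It is a relation of degree $i$ on the vectors $y-p$ for every $p$.

\begin{lemma}\label{lem:flat}\mbox{}
\begin{enumerate}
\item If $Y$ lies in a line or plane not containing $p$, then every relation of degree $i$ on the vectors $y-p$, $y\in Y$, is a polynomial relation of degree $i$ on $Y$.
\item No proper subset of $Z$ has a non-zero polynomial relation of degree $s$.
\end{enumerate}
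\end{lemma}

\begin{proof}
On such a line or plane, every affine-linear function of $y$ is a linear form in $y-p$.
So every polynomial of degree at most $i$ is a form of degree $i$ in $y-p$, which gives~(i).
A relation as in~(ii) would give a non-zero relation of degree $s$ with a zero entry on the general projection of $Z$, contrary to Theorem~\ref{thm:CB}(i).
\end{proof}

Let $D\subset\CC^3$ be the surface defined by an irreducible polynomial $u$.
A point $z$ is a \emph{vertex} of $D$ if $u$ is homogeneous about $z$.

\begin{lemma}\label{lem:vertex}
A point $z$ is a vertex of $D$ if and only if $(z-p)\cdot\nabla u$ vanishes on $D$.
If $D$ has two distinct vertices, then it is a plane.
\end{lemma}

\begin{proof}
If $(z-p)\cdot\nabla u$ is divisible by $u$, then it is a constant multiple of $u$ by degree, so $u$ is homogeneous about $z$.
The converse is Euler's identity.
If $z\ne z'$ are vertices, then subtracting the two Euler identities gives $(z-z')\cdot\nabla u=0$.
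So $u$ is a binary form in suitable affine coordinates, and being irreducible, it is linear.
\end{proof}

\section{Cayley--Bacharach weights}\label{sec:weights}

By Theorem~\ref{thm:CB}, there are non-zero rational functions $c_z\in K$, $z\in Z$, unique up to a common factor, such that
\begin{equation}\label{eq:CB}
\sum_{z\in Z}c_z(p)\,g(z-p)=0\qquad\text{for all forms $g$ of degree $s$.}
\end{equation}
We call them the \emph{weights} of $Z$.
In this section we locate their poles.

\subsection{Differentiating the relation}

\begin{lemma}\label{lem:diff}
Let $Y\subset\CC^n$ be finite, and let $f_z$, $z\in Y$, be rational functions of $p\in\CC^n$ such that $\sum_z f_z(p)g(z-p)=0$ for all forms $g$ of degree $s$.
Then for all forms $h$ of degree $s-1$,
\[ \sum_{z\in Y}\bigl((z-p)\cdot\nabla f_z-(s+n-1)f_z\bigr)\,h(z-p)=0. \]
\end{lemma}

\begin{proof}
Take $g=x_ih$, differentiate with respect to $p_i$, and sum over $i$, using $\sum_i\partial(x_ih)/\partial x_i=(s+n-1)h$.
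\end{proof}

Applied to \eqref{eq:CB}, this gives a relation of degree $s-1$.
By Theorem~\ref{thm:CB}(ii), there is therefore a vector $L\in K^3$, independent of $z$, such that
\begin{equation}\label{eq:L}
(z-p)\cdot\Bigl(\frac{\nabla c_z}{c_z}-L\Bigr)=s+2\qquad\text{for all $z\in Z$.}
\end{equation}

Fix an irreducible surface $D=\{u=0\}$.
The vector $\nabla c_z/c_z$ has at most a simple pole along $D$.
Since $Z$ is not coplanar, the vectors $z-p$ span $\CC^3$ for every $p$, so by \eqref{eq:L} the same is true of $L$.
Let $\rho$ be the restriction of $uL$ to $D$.
Multiplying \eqref{eq:L} by $u$ and restricting to $D$, we find that
\begin{equation}\label{eq:residue}
(z-p)\cdot\bigl((\ord_Dc_z)\nabla u-\rho\bigr)=0\qquad\text{on $D$, for all $z\in Z$.}
\end{equation}
Let $V$ be the set of vertices of $D$ in $Z$.
Then $V\ne Z$, by Lemma~\ref{lem:vertex} and the same spanning property.

\begin{lemma}\label{lem:orders}
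The order $\ord_Dc_z$ is the same for all $z\in Z\setminus V$.
\end{lemma}

\begin{proof}
Suppose not.
Let $e$ be the smallest order that occurs on $Z\setminus V$, let $Y$ be the set of points of $Z\setminus V$ with this order, and let $z'\in Z\setminus V$ have order $e'>e$.
Put $\nu=e\nabla u-\rho$.
By \eqref{eq:residue} and Lemma~\ref{lem:vertex}, on $D$ we have $(z-p)\cdot\nu=0$ for all $z\in Y\cup V$, while
\[ (z'-p)\cdot\nu=(e-e')\,(z'-p)\cdot\nabla u \]
is not identically zero.
So for general $p\in D$ we have $\nu\ne0$, and $Y\cup V$ lies in a plane through $p$.
If $Y\cup V$ spanned a plane, then this plane would be $D$, and the points of $Y$ would be vertices.
Hence $Y\cup V$ lies on a line.

Let $e_0$ be the smallest order of a weight along $D$.
It is attained only at points of $Y\cup V$.
Divide \eqref{eq:CB} by $u^{e_0}$ and evaluate at a general point $p\in D$.
This gives a non-zero relation of degree $s$ on the vectors $z-p$, $z\in Y\cup V$, where $p$ is not on the line.
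This contradicts Lemma~\ref{lem:flat}.
\end{proof}

The common order in Lemma~\ref{lem:orders} is zero for all but finitely many $D$.
After multiplying the weights by a common factor, we may and do assume that
\begin{equation}\label{eq:norm}
\ord_Dc_z=0\qquad\text{whenever $z$ is not a vertex of $D$.}
\end{equation}

\subsection{Poles of the weights}

\begin{prop}\label{prop:weights}
Let $z\in Z$.
\begin{enumerate}
\item The weight $c_z$ is homogeneous of degree $-(s+2)$ about $z$.
\item If $c_z$ has a pole along an irreducible surface $D$, then $D$ is a plane through $z$ that contains at least $s+2$ points of $Z$.
\item If in addition $Z\cap D$ lies on a conic in $D$, possibly singular, then the pole is simple.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:norm}, every irreducible factor of the numerator and denominator of $c_z$ is homogeneous about $z$.
So $c_z$ is homogeneous about $z$, of degree $-w_z$ say, and \eqref{eq:L} becomes
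\[ (z-p)\cdot L=w_z-(s+2). \]
This holds for all $z\in Z$, and the vectors $z-p$ span $\CC^3$ for every $p$.
Hence $L$ has no poles in $\CC^3$, that is, its entries are polynomials.
Setting $p=z$ gives $w_z=s+2$.

(ii) Let $D=\{u=0\}$, let $j\ge1$ be the largest order of a pole of a weight along $D$, and let $Y\subseteq Z$ be the set where it is attained.
By \eqref{eq:norm}, $z$ and the points of $Y$ are vertices of $D$.
For $y\in Y$, let $f_y\ne0$ be the restriction of $u^jc_y$ to $D$.
Then \eqref{eq:CB} gives
\begin{equation}\label{eq:top}
\sum_{y\in Y}f_y(p)\,g(y-p)=0\qquad\text{for $p\in D$ and all forms $g$ of degree $s$.}
\end{equation}
By Lemma~\ref{lem:flat}, $Y$ is not collinear, so $D$ is a plane by Lemma~\ref{lem:vertex}.
For general $p\in D$, the vectors $y-p$ represent distinct points of a projective line.
Any $s+1$ such points impose independent conditions on binary forms of degree $s$, so $|Y|\ge s+2$.

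(iii) Suppose that $j\ge2$, and identify $D$ with $\CC^2$.
By~(i), $f_y$ is homogeneous of degree $j-s-2$ about $y$.
So Lemma~\ref{lem:diff}, with $n=2$, turns \eqref{eq:top} into
\[ (1-j)\sum_{y\in Y}f_y(p)\,h(y-p)=0\qquad\text{for all forms $h$ of degree $s-1$.} \]
Fix a general $p\in D$.
We have shown that $(f_y(p))$ annihilates the space $M$ of polynomials on $D$ of degree at most $s$ that vanish to order at least $s-1$ at $p$.
This space has dimension $2s+1$.

Homogenise, and let $q$ be a quadratic form defining the conic, so that $q(p)\ne0$.
No non-zero element of $M$ is divisible by $q$, since the quotient would have degree $s-2$ and vanish to order $s-1$ at $p$.
The space of ternary forms of degree $s$ modulo $q$ has dimension $\binom{s+2}{2}-\binom{s}{2}=2s+1$, so $M$ maps onto it.
As $q$ vanishes on $Y$, it follows that $(f_y(p))$ is a non-zero polynomial relation of degree $s$ on $Y$.
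This contradicts Lemma~\ref{lem:flat}(ii).
\end{proof}

\section{Half grids}\label{sec:half}

The proof of Theorem~\ref{thm:half} has two stages.
In Section~\ref{ssec:intermediate} we lift the plane curve of degree $a$ to a space curve through $Z$.
In Section~\ref{ssec:full} we show that this curve consists of skew lines.

\subsection{Intermediate structure theorem}\label{ssec:intermediate}

\begin{lemma}[Intermediate structure theorem]\label{lem:intermediate}
Suppose that $a\ge3$ and $b\ge2a-1$.
Then $Z$ lies on a reduced curve $\Gamma\subset\CC\PP^3$ of degree $a$ that is mapped birationally, by the projection from a general point $p$, onto the curve of degree $a$ through $\pi_p(Z)$.
Each point of $Z$ lies on exactly one component of $\Gamma$, and a component of degree $e$ contains exactly $eb$ points of $Z$.
\end{lemma}

\begin{proof}
Clearing denominators, we write the form of degree $a$ as a polynomial $F(p,x)$, homogeneous in $x$, with no non-constant factor that depends on $p$ alone.
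Let $C_p\subset\CC\PP^2$ be the curve $F(p,x)=0$, and put
\[ A=\nabla_pF,\qquad B=\nabla_xF. \]
These vectors have degrees $a$ and $a-1$ in $x$.
For $z\in Z$ we have $F(p,z-p)=0$ identically in $p$, and differentiating gives
\begin{equation}\label{eq:AB}
A(p,z-p)=B(p,z-p).
\end{equation}
For general $p$ this vector is non-zero, by Lemma~\ref{lem:components}(i).

We first show that $A$ and $B$ are proportional along all of $C_p$, for general $p$.
Let $C$ be a component of $C_p$ of degree $e$, so that $C$ contains $eb$ points of $\pi_p(Z)$.
By Euler's identity, $x\cdot B=aF$ vanishes on $C$.
By \eqref{eq:AB}, the form $x\cdot A$ of degree $a+1$ vanishes at the $eb$ points.
Since $b\ge 2a-1>a+1$, it vanishes on $C$, by Theorem~\ref{thm:bezout}(i).
Thus $A$ and $B$ are both orthogonal to $x$ on $C$, and their cross product has the form
\[ A\times B=\Phi\,x. \]
Here $\Phi$, which equals $(A\times B)_i/x_i$ where $x_i\ne0$, is a section of $\mathcal O(2a-2)$ on $C$.
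By \eqref{eq:AB} it vanishes at $eb>e(2a-2)$ points, so $\Phi=0$.

Now let $W$ be an irreducible component of the hypersurface $F=0$ in $\CC^3\times\CC^3$.
By the choice of $F$, it dominates the space of points $p$.
By the previous paragraph, $A=\tau B$ on $W$ for a rational function $\tau$ that is homogeneous of degree $1$ in $x$.
For general $p$, the component $W$ contains a point $(p,z-p)$ with $z\in Z$.
At any such point $\tau$ is regular and equal to $1$, by \eqref{eq:AB}.
So we can define a rational map
\[ \varphi\colon W\dashrightarrow\CC^3,\qquad\varphi(p,x)=p+\frac{x}{\tau(p,x)}. \]
It is unchanged by scaling $x$, and $\varphi(p,z-p)=z$.
On $W$ we have $B\cdot x=0$, and therefore
\[ B\cdot d\varphi=B\cdot dp+\frac{B\cdot dx}{\tau}=\frac{A\cdot dp+B\cdot dx}{\tau}=\frac{dF}{\tau}=0. \]
So $d\varphi$ has rank at most $2$.
It follows that the images of all the components $W$ lie in a single surface $\Sigma\subset\CC\PP^3$.

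For general $p$, let $\Gamma_p\subset\Sigma$ be the closure of the image of $C_p$ under $\varphi(p,\cdot)$.
The point $\varphi(p,x)$ is on the line through $p$ with direction $x$, so $\pi_p$ maps $\Gamma_p$ birationally onto $C_p$.
Since $p\notin\Sigma$, corresponding components have the same degree.
Thus $\Gamma_p$ has degree $a$ and contains $Z$, and the assertions about points of $Z$ and components hold for $\Gamma_p$ by Lemma~\ref{lem:components}(i).

Finally, take two general points $p$ and $p'$.
A component of $\Gamma_p$ of degree $e$ shares $eb>ea$ points with $\Gamma_{p'}$, so it is a component of $\Gamma_{p'}$ by Theorem~\ref{thm:bezout}(ii).
Hence $\Gamma_p=\Gamma_{p'}$, and this is the required curve.
\end{proof}

\subsection{Proof of the full structure theorem}\label{ssec:full}

In the next three lemmas we assume that $a\ge3$ and $b\ge2a-1$.
Let $\Gamma_1,\Gamma_2,\dotsc$ be the components of $\Gamma$, let $e_i$ be the degree of $\Gamma_i$, and put $Z_i=Z\cap\Gamma_i$.

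We now bring in the second curve through $\pi_p(Z)$.
The cone over it with vertex $p$ is defined by a form $G_p$ of degree $b$ on $\CC^4$ that is invariant under adding multiples of a vector representing $p$.
It does not vanish on $\Gamma_i$, but it vanishes at the $e_ib$ points of $Z_i$.
By Theorem~\ref{thm:bezout}(i), its divisor on the normalisation of $\Gamma_i$ does not depend on $p$.
Fix a general point $p_0$ and put $G_0=G_{p_0}$.
Then for general $p$ there are non-zero constants $\lambda_i(p)$ with
\begin{equation}\label{eq:lambda}
G_p=\lambda_i(p)\,G_0\qquad\text{on $\Gamma_i$.}
\end{equation}
In particular, if a general $p$ is represented by $v-w$, where the vectors $v$ and $w$ represent points of $\Gamma_i$ and $\Gamma_j$, then $G_p(v)=G_p(w)$, and so
\begin{equation}\label{eq:secant}
\lambda_i(p)\,G_0(v)=\lambda_j(p)\,G_0(w).
\end{equation}

\begin{lemma}\label{lem:planar}
Each $\Gamma_i$ lies in a plane.
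\end{lemma}

\begin{proof}
Otherwise the secant variety of $\Gamma_i$ is $\CC\PP^3$ \cite[Lecture~11]{H}.
So if $v$ and $w$ are general vectors representing points of $\Gamma_i$, then $v-w$ represents a general point, and $G_0(v)=G_0(w)$ by \eqref{eq:secant}.
This then holds for all such $v$ and $w$.
Letting $w$ tend to $0$ shows that $G_0$ vanishes on $\Gamma_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lines}
Each $\Gamma_i$ is a line.
\end{lemma}

\begin{proof}
Suppose that $e_2\ge2$.
Choose $z\in Z$ outside the plane of $\Gamma_2$, say $z\in Z_1$, and choose $z'\in Z_1\setminus\{z\}$.
Let $D$ be the cone over $\Gamma_2$ with vertex $z$.
It is irreducible and not a plane, so $z$ is its only vertex, by Lemma~\ref{lem:vertex}.

Let $R(p,x)$ be the Chow form of $\bigcup_{i\ne1}\Gamma_i$ \cite[Chapter~3]{GKZ}, evaluated at the line through $p$ with direction $x$.
It has degree $a-e_1$ in $x$, and vanishes exactly when the line meets that curve.
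For $y\in Z\setminus Z_1$, the polynomial $R(p,y-p)$ is zero.
For $y\in Z_1$, it is non-zero and defines a union of cones with vertex $y$.
In particular, $R(p,z-p)$ vanishes on $D$ and $R(p,z'-p)$ does not.

By \eqref{eq:CB}, the entries $c_y(p)R(p,y-p)$, $y\in Z_1$, form a relation of degree $e_1+b-3$ on $\pi_p(Z_1)$.
This set is a complete intersection of curves of degrees $e_1$ and $b$, so the relation is unique up to a scalar.
Since $Z_1$ lies in a plane, Lemma~\ref{lem:flat}(i) shows that it is a multiple of a polynomial relation, which does not depend on $p$.
Hence the ratio
\[ \frac{c_z(p)\,R(p,z-p)}{c_{z'}(p)\,R(p,z'-p)} \]
is a non-zero constant.
As $\ord_Dc_{z'}=0$ by \eqref{eq:norm}, the weight $c_z$ has a pole along $D$.
This contradicts Proposition~\ref{prop:weights}(ii).
\end{proof}

\begin{lemma}\label{lem:skew}
The lines $\Gamma_i$ are pairwise skew.
\end{lemma}

\begin{proof}
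If distinct lines $\Gamma_i$ and $\Gamma_j$ meet, then their common point is not in $Z$, so $G_0$ does not vanish there, and $\lambda_i=\lambda_j$ by \eqref{eq:lambda}.
If they are skew, then the vectors $v$ and $w$ in \eqref{eq:secant} are linear functions of the vector representing $p$, and $\lambda_i/\lambda_j=G_0(w)/G_0(v)$.
The zeros of this rational function are the $b$ planes that join $\Gamma_i$ to the points of $Z_j$.
So $\lambda_i/\lambda_j$ is not constant, and it determines $\Gamma_i$.

Suppose that $\Gamma_1$ meets $\Gamma_2$.
If some $\Gamma_j$ were skew to $\Gamma_1$, then $\lambda_1/\lambda_j=\lambda_2/\lambda_j$ would be non-constant.
Then $\Gamma_j$ would also be skew to $\Gamma_2$, and we would get $\Gamma_1=\Gamma_2$.
So all the $\lambda_i$ are equal, and any two of the lines meet.
As they are not coplanar, they pass through a common point, represented by a vector $o$.

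The form $G_p-\lambda_1(p)G_0$ vanishes on three non-coplanar lines through this point, so its gradient at $o$ is zero.
The derivative of $G_p$ in the direction of $p$ vanishes identically.
Hence the derivative of $G_0$ at $o$ vanishes in a general direction, and so in all directions.
Euler's identity now gives $G_0(o)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
For $a\ge3$, combine Lemmas~\ref{lem:intermediate}, \ref{lem:lines} and~\ref{lem:skew}.
Let $a=2$.
If the conic through $\pi_p(Z)$ is irreducible for some general $p$, then $Z$ lies on an irreducible quadric cone, and we apply Theorem~\ref{thm:quadric}, whose proof does not use the present section.
Otherwise $\pi_p(Z)$ consists of $b$ points on each of two lines.
A general projection does not make a non-collinear set collinear, so $Z$ also consists of $b$ points on each of two lines.
These are skew, since $Z$ is not coplanar.
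\end{proof}

\section{Quadrics}\label{sec:quadrics}

We now project $Z$ from one of its own points.
For a line $\ell$, write $k_\ell=|Z\cap\ell|$.

\begin{lemma}\label{lem:count}
Suppose that $Z$ lies on an irreducible quadric, and let $z\in Z$.
Then
\[ \sum_{\ell}\binom{k_\ell-1}{2}\ge\binom{a-1}{2}+\binom{b-1}{2}, \]
where the sum is over the lines joining $z$ to the other points of $Z$.
\end{lemma}

\begin{proof}
Every plane section of the quadric is a conic.
So by Proposition~\ref{prop:weights}, the denominator of $c_z$ has degree at least $s+2$ and is a product of distinct linear factors.
We obtain $s+2$ distinct planes through $z$, each containing at least $s+2$ points of $Z$.

Project from $z$, and give the point $\pi_z(\ell)$ the multiplicity $k_\ell-1$.
The planes become $s+2$ distinct lines, and on each of them the multiplicities add up to at least $s+1$.
A form of degree $s$ that vanishes at every $\pi_z(\ell)$ to order at least $k_\ell-1$ therefore vanishes on all $s+2$ lines, and so is zero.
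Vanishing to order $k-1$ at a point imposes at most $\binom k2$ linear conditions.
Hence
\[ \sum_\ell\binom{k_\ell}{2}\ge\binom{s+2}{2}=\binom{a+b-1}{2}. \]
Subtracting $\sum_\ell(k_\ell-1)=ab-1$ gives the result, because
\[ \binom{a+b-1}{2}-(ab-1)=\binom{a-1}{2}+\binom{b-1}{2}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
Four non-coplanar points form a $(2,2)$-grid, so assume that $b\ge3$.
Let $Q$ be the quadric, and let $z\in Z$ be a smooth point of $Q$.
A line with at least three points of $Z$ is contained in $Q$.
There are two lines of $Q$ through $z$ if $Q$ is smooth, and one if $Q$ is a cone.
Let $k\le k'$ be the numbers of points of $Z$ on these lines, with $k=1$ in the case of a cone.
By Lemma~\ref{lem:count},
\[ \binom{k-1}{2}+\binom{k'-1}{2}\ge\binom{a-1}{2}+\binom{b-1}{2}, \]
while $k\le a$ and $k'\le b$ by Lemma~\ref{lem:components}(ii).
Hence $k'=b$, and if $a\ge3$, then also $k=a$.

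Suppose first that $a=2$.
Each point of $Z$ that is smooth on $Q$ is on a line with $b$ points of $Z$.
There are at least two such lines, and no two share a point of $Z$, by Lemma~\ref{lem:components}(ii).
Since $|Z|=2b$, there are exactly two, and they cover $Z$.
They are skew, because $Z$ is not coplanar.
Matching the $b$ points of one with the $b$ points of the other gives $b$ pairwise skew transversals, so $Z$ is a $(2,b)$-grid.

Now let $a\ge3$.
Since $k=a>1$, the quadric is smooth, and the two lines of $Q$ through any point of $Z$ contain $a$ and $b$ points of $Z$.
Take a line $\ell\subset Q$ with $b$ points of $Z$.
The $b$ lines of the other ruling through these points are disjoint and contain $a$ points of $Z$ each, so they cover $Z$.
It follows that through every point of $Z$, the line in the ruling of $\ell$ contains $b$ points of $Z$.
There are thus $a$ such lines, each meeting all $b$ of the former lines in points of $Z$, and $Z$ is an $(a,b)$-grid.
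\end{proof}

\end{document}
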